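\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rt}{rt}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NZ}{\mathscr{NZ}}

\title{A nearly quadratic Wielandt bound for sets of matrices\\ with a common stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of nonnegative $n\times n$ matrices is \emph{primitive} if some product of its members is entrywise positive, and its \emph{exponent} is the least number of factors in such a product. Gerencs\'er, Gusev and Jungers asked whether the exponent is $O(n^2)$ when the matrices have no zero rows or columns. They proved this for the zero patterns of doubly stochastic matrices, that is, for Markov chains preserving the uniform distribution.

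We treat an arbitrary common stationary distribution. If stochastic matrices share a stationary distribution and have a positive product, then they have one of length $O(n^2\,2^{4\sqrt{\log_2 n}})=n^{2+o(1)}$. The bound depends neither on the distribution nor on the number of matrices, and the power $2$ cannot be lowered. It remains true for matrices without zero rows or columns whose supports merely contain the supports of such chains. The same method bounds the exponent of every primitive set without zero rows or columns by $(d+1)n^{2+o(1)}$, where $d$ is the largest corank of a product. The question for all such sets is not settled here.
\end{abstract}

\section{Introduction}

A nonnegative square matrix is \emph{primitive} if one of its powers is entrywise positive. Wielandt's theorem~\cite{Wie} says that for an $n\times n$ matrix the power $(n-1)^2+1$ is always enough, and that no smaller power works in general. Following Protasov and Voynov~\cite{PV}, a finite set $\M$ of nonnegative $n\times n$ matrices is called \emph{primitive} if some product of its members, with repetitions allowed, is positive. The least length of such a product is the \emph{exponent} $\exp(\M)$.

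For unrestricted sets the exponent can be as large as $3^{n/3+o(n)}$~\cite{GGJ}. The picture is different for the class $\NZ$ of matrices with no zero rows and no zero columns, to which the Perron--Frobenius description of primitivity extends~\cite{PV}. Here the exponent is at most cubic in $n$~\cite{Voy,BJO}. The main problem left open in~\cite{GGJ} is whether it is in fact quadratic, as it is for one matrix.

The transition matrix of a single Markov chain always preserves a probability distribution. A set of transition matrices need not preserve a common one, and we study the sets that do. Say that a row stochastic matrix $P$ is \emph{supported by} $M$ if $P[x,y]>0$ implies $M[x,y]>0$. We call $\M$ \emph{balanced} if there is a probability vector $\pi$ such that every $M\in\M$ supports a row stochastic matrix $P_M$ with
\[
\pi P_M=\pi .
\]
The matrix $M$ may have more positive entries than $P_M$, and $\pi$ may have zero entries. Whether a set is balanced is decided by a linear program in the variables $\pi(x)$ and $\pi(x)P_M[x,y]$, once zero rows have been excluded.

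\begin{example}
Consider
\[
M_1=\begin{pmatrix}0&0&1&1\\0&1&0&0\\1&0&0&0\\1&0&0&0\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0&1&0\\0&1&0&1\\1&0&0&0\\0&1&0&0\end{pmatrix}.
\]
After the rows are normalized, both matrices preserve $\pi=(\frac13,\frac13,\frac16,\frac16)$. Both are reducible, but $(M_2M_1)^3$ is positive. Neither has the pattern of a doubly stochastic matrix, and $M_1$ supports no permutation matrix.
\end{example}

\subsection{Synchronizing automata}

A deterministic automaton is \emph{synchronizing} if some word sends all its states to one state. The length of a shortest such word is its \emph{reset threshold}. Let $\rt(n)$ be the largest reset threshold on $n$ states. The \v{C}ern\'y conjecture asserts that $\rt(n)=(n-1)^2$. Blondel, Jungers and Olshevsky~\cite{BJO} showed that a primitive $\NZ$ set has exponent at most $2\rt(n)+n-1$. With the recent estimate of Wang and Dong~\cite{WD}, this gives $0.222\,n^3$ for large $n$. A conjectural route to a quadratic bound was proposed by Catalano and Jungers~\cite{CJ}.

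The result closest to ours is the bound $2n^2-5n+5$ of~\cite{GGJ} for matrices with doubly stochastic patterns. It is derived from Kari's theorem on Eulerian automata~\cite{Kari}, whose proof enlarges a set of states by at least one element every $n$ letters. Steinberg~\cite{Ste}, Berlinkov~\cite{Ber}, and Gusev and Pribavkina~\cite{GP} extended this approach by means of stationary vectors. It relies on the weights of the states being integer multiples of a common unit, and the general bounds in~\cite{Ber,GP} grow with the common denominator of the stationary vector. For an arbitrary $\pi$, one enlargement may gain almost no weight.

When every matrix supports a permutation matrix, one can again count states. This is close to the setting of the quadratic bounds of Rystsov~\cite{Rys} and Zhu~\cite{Zhu}, and we claim no novelty for that case. The new cases are those with singular matrices.

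\subsection{Our contributions}

Throughout, $\log$ is the binary logarithm and all implied constants are absolute. Our main result removes the dependence on the stationary vector.

\begin{theorem}\label{th:main}
Every primitive balanced set $\M$ of $n\times n$ matrices from $\NZ$ satisfies
\[
\exp(\M)=O\bigl(n^2\,2^{4\sqrt{\log n}}\bigr).
\]
\end{theorem}

A single primitive matrix forms a balanced set. Hence, by the sharpness of Wielandt's bound, the largest exponent of a primitive balanced $\NZ$ set is $n^{2+o(1)}$. For Markov chains the statement takes the following form.

\begin{corollary}\label{cor:markov}
Let $P_1,\dots,P_\ell$ be stochastic $n\times n$ matrices with a common stationary distribution. If some product of them is positive, then some product of length $O(n^2\,2^{4\sqrt{\log n}})$ is positive.
\end{corollary}

The second theorem needs no stationary vector. It shows that an $\NZ$ set with exponent $n^{2+\varepsilon}$, for a fixed $\varepsilon>0$, must have products of corank at least $n^{\varepsilon-o(1)}$.

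\begin{theorem}\label{th:rank}
Let $\M$ be a primitive set of $n\times n$ matrices from $\NZ$. If every product of its members has rank at least $n-d$, then
\[
\exp(\M)=O\bigl((d+1)\,n^2\,2^{4\sqrt{\log n}}\bigr).
\]
\end{theorem}

These results fall short of a full answer to the question of~\cite{GGJ} in two respects. They are nearly quadratic only for a part of $\NZ$, and they carry a factor $n^{o(1)}$.

The proof does not enlarge a set step by step. It has two ingredients. The first, in Section~\ref{sec:pairs}, is an estimate for pairs of states: within $O(\rho n^2)$ steps, a closed walk through a given state can branch off to any chosen member of a set of weight $\rho$. The second, in Section~\ref{sec:cover}, is a random construction. Given a product $w$ in which $k$ columns meet all the rows, it produces a product $wVw$ in which about $(k\ln m)/m$ columns suffice. The length of $V$ is $O(m^3n^2\log n)$, whatever the value of $k$. About $\sqrt{3\log n}$ rounds then bring us close to a positive column.

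\section{Pairs with a common ancestor}\label{sec:pairs}

Let $Q=\{1,\dots,n\}$, with $n\ge2$, be the set of \emph{states}. A \emph{word} is a finite sequence of members of $\M$. We write $|u|$ for the length of a word $u$ and use the same letter for its product; the empty word is the identity matrix. For $x\in Q$ and $Y\subseteq Q$ put
\[
x\cdot u=\{y\in Q: u[x,y]>0\},\qquad Y\cdot u=\bigcup_{x\in Y}x\cdot u .
\]
Then $(Y\cdot u)\cdot v=Y\cdot uv$.

From now on $\M$ is a primitive $\NZ$ set. In particular, $x\cdot u$ is never empty. Also, for all $x,y\in Q$ there is a word $u$ with $|u|\le n-1$ and $y\in x\cdot u$, because the digraph of $\sum_{M\in\M}M$ is strongly connected.

\subsection{The defect of a probability vector}

We prove both theorems together. For a probability vector $\pi$ write $\pi(Y)=\sum_{y\in Y}\pi(y)$. The \emph{defect} of $\pi$ is the least $\delta\ge0$ such that
\begin{equation}\label{eq:defect}
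\pi(Y\cdot u)\ge\pi(Y)-\delta\qquad\text{for all $Y\subseteq Q$ and all words $u$.}
\end{equation}

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item If $\M$ is balanced with vector $\pi$, then $\pi$ has defect $0$.
\item If all products have rank at least $n-d$, then the uniform vector has defect at most $d/n$.
\item A probability vector has the same defect for $\M$ and for $\M^T=\{M^T:M\in\M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $M\in\M$, the rows of $P_M$ indexed by $Y$ vanish outside $Y\cdot M$. Hence
\[
\pi(Y\cdot M)=\sum_{y\in Y\cdot M}\ \sum_{x\in Q}\pi(x)P_M[x,y]\ \ge\ \sum_{x\in Y}\pi(x)\sum_{y\in Y\cdot M}P_M[x,y]=\pi(Y).
\]
The claim follows by induction on $|u|$.

2. The rows of $u$ indexed by $Y$ span a space of dimension at most $|Y\cdot u|$. Therefore $n-d\le n-|Y|+|Y\cdot u|$.

3. Assume \eqref{eq:defect}, and let $Z=\{x:(x\cdot u)\cap Y=\emptyset\}$. Then $Z\cdot u$ is disjoint from $Y$, so $\pi(Z)-\delta\le1-\pi(Y)$. The complement of $Z$ is $Y\cdot u^T$, and thus $\pi(Y\cdot u^T)\ge\pi(Y)-\delta$. The converse follows by symmetry.
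\end{proof}

For the rest of the paper we fix a probability vector $\pi$ with defect $\delta$, and assume that
\begin{equation}\label{eq:cases}
\delta=0\quad\text{or}\quad\text{$\pi$ is uniform.}
\end{equation}

\subsection{Growth of neighborhoods}

For an integer $t\ge0$ let
\[
G_t=\{(x,y): x,y\in s\cdot u\text{ for some $s\in Q$ and some word $u$ with $|u|\le t$}\},
\]
and let $N_t(x)=\{y:(x,y)\in G_t\}$. The relations $G_t$ are reflexive and symmetric, and they increase with $t$. By primitivity, $G_t=Q\times Q$ for large $t$. Appending $u$ to a word in the definition of $G_t$ shows that
\begin{equation}\label{eq:push}
x'\in x\cdot u\quad\Longrightarrow\quad N_t(x)\cdot u\subseteq N_{t+|u|}(x').
\end{equation}

The first lemma is a standard count of components, in the manner of~\cite{Rys}.

\begin{lemma}\label{lem:conn}
The graph $G_{n-1}$ is connected.
\end{lemma}

\begin{proof}
Write $x\sim_t y$ if $x$ and $y$ lie in one component of $G_t$. Suppose that $x\sim_t y$, $x'\in x\cdot M$ and $y'\in y\cdot M$, where $M\in\M$. Take a walk of positive length from $x$ to $y$ in $G_t$, and replace each inner vertex $z$ by an element of $z\cdot M$ and the ends by $x'$ and $y'$. By \eqref{eq:push} the result is a walk in $G_{t+1}$, so $x'\sim_{t+1}y'$.

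Consequently, if $\sim_t$ and $\sim_{t+1}$ coincide, then induction on $|u|$ shows that every set $s\cdot u$ lies in one class of $\sim_t$. Taking $u$ positive, we see that there is only one class. So the number of classes, which is $n$ for $t=0$, drops at every step until it reaches $1$.
\end{proof}

The next lemma replaces the counting of states. Adjacent states have neighborhoods that share a large part, and yet the neighborhoods of all the states must cover $Q$. This forces growth at a rate that does not depend on $\pi$. The last step of the proof, which carries a large neighborhood from one state to all the others, is analogous to the degree transport of Hong~\cite{Hong}; see also~\cite[Lemma~2.2]{WD}.

\begin{lemma}\label{lem:growth}
If $\delta=0$, then $\pi(N_{2nj}(x))\ge1-(1-\frac1n)^j$ for all $x\in Q$ and all integers $j\ge0$.
\end{lemma}

\begin{proof}
Put $a_t=\min_x\pi(N_t(x))$. Fix $t$, and let $b=\max_x\pi(N_{t+n}(x))$.

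Let $(x,y)\in G_{n-1}$, say $x,y\in s\cdot u$ with $|u|\le n-1$. By \eqref{eq:push}, the set $N_t(s)\cdot u$ is contained in both $N_{t+n}(x)$ and $N_{t+n}(y)$. By \eqref{eq:defect}, its weight is at least $a_t$. Therefore
\[
\pi\bigl(N_{t+n}(x)\setminus N_{t+n}(y)\bigr)\le b-a_t .
\]
By Lemma~\ref{lem:conn}, the states can be listed so that each one after the first is adjacent in $G_{n-1}$ to an earlier one. Add the sets $N_{t+n}(x)$ in this order. Their union is $Q$, so
\[
1\le b+(n-1)(b-a_t),\qquad\text{that is,}\qquad 1-b\le\Bigl(1-\frac1n\Bigr)(1-a_t).
\]

Let $z$ be a state at which $b$ is attained. Every state $x$ belongs to $z\cdot v$ for some word $v$ with $|v|<n$. Then \eqref{eq:push} and \eqref{eq:defect} give $\pi(N_{t+2n}(x))\ge b$. We conclude that $1-a_{t+2n}\le(1-\frac1n)(1-a_t)$, and the lemma follows by induction.
\end{proof}

We will use this growth through closed walks with one side branch.

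\begin{lemma}\label{lem:loops}
Let $p\in Q$, and let $0<\rho\le\frac12$ with $\rho\ge\delta$. There are a set $N\subseteq Q$ with $\pi(N)\ge\rho$ and words $\ell_y$, $y\in N$, such that
\[
\{p,y\}\subseteq p\cdot\ell_y\qquad\text{and}\qquad|\ell_y|\le4\rho n^2+3n .
\]
\end{lemma}

\begin{proof}
We first find $R\le4\rho n^2+2n$ with $\pi(N_R(p))\ge\rho$, treating the two cases of \eqref{eq:cases} separately.

Suppose that $\delta=0$. Let $j=\lceil2\rho n\rceil$, so that $j\le n$, and let $R=2nj$. By Lemma~\ref{lem:growth},
\[
\pi(N_R(p))\ge\frac jn-\frac{j^2}{2n^2}\ge\frac j{2n}\ge\rho .
\]

Suppose that $\pi$ is uniform. The relation $G_{t+1}$ is the union of $G_0$ and the sets $(x\cdot M)\times(y\cdot M)$ with $(x,y)\in G_t$ and $M\in\M$. Thus $G_t$ determines $G_{t+1}$, and the sequence grows strictly until it reaches $Q\times Q$. For $t=\lceil2\rho n^2\rceil\le n^2$ we get $|G_t|\ge t$, so some state $x$ has $\pi(N_t(x))\ge2\rho$. Let $R=t+n-1$. A word of length at most $n-1$ leading from $x$ to $p$ gives $\pi(N_R(p))\ge2\rho-\delta\ge\rho$, by \eqref{eq:push} and \eqref{eq:defect}.

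In both cases put $N=N_R(p)$. For $y\in N$ choose $s$ and $u$ with $p,y\in s\cdot u$ and $|u|\le R$, and choose $v$ with $s\in p\cdot v$ and $|v|<n$. The word $\ell_y=vu$ is as required.
\end{proof}

\section{Bounds on the exponent}\label{sec:cover}

A set $S\subseteq Q$ \emph{covers} a word $w$ if it meets $x\cdot w$ for every $x\in Q$. Let $\cov(w)$ be the least size of such a set. The empty word has $\cov=n$, and $\cov(w)=1$ means that $w$ has a positive column.

\subsection{Reducing the size of a cover}

Using a word twice, with another word in between, is a familiar way to reduce rank in automata; see for instance~\cite{Szy}. What we need is a short middle word that reduces the size of a cover by a large factor.

The idea is to lead each state of the cover in turn to $p$ and to give it many random branches there. These branches would be independent if the rest of the word were fixed in advance. It is not: the words that lead the later states to $p$ depend on the earlier random choices. However, the choice made for each state has only $n$ possible outcomes. With enough branches per state, we can handle all sequences of outcomes at once.

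\begin{lemma}\label{lem:reduce}
Suppose that $\delta\le\frac18$. Let $m\ge2$ be an integer, and let $w$ be a word with $k=\cov(w)\ge8m^2$. Then there is a word $V$ such that
\[
|V|\le36\,(1+\delta n)\,m^3n^2\log n\qquad\text{and}\qquad\cov(wVw)\le\frac{3+\ln m}{m}\,k .
\]
\end{lemma}

\begin{proof}
Let $S=\{s_1,\dots,s_k\}$ cover $w$. Choose a map $c\colon Q\to S$ with $c(x)\in x\cdot w$ for all $x$. Call $s\in S$ \emph{heavy} if $\pi(c^{-1}(s))>m/k$, and \emph{light} otherwise. There are at most $k/m$ heavy states.

Call $Z\subseteq Q$ a \emph{trap} if $Z=c^{-1}(D)$ for a nonempty set $D$ of at most $m$ light states. There are at most $k^m\le n^m$ traps, and each has weight at most $m^2/k$.

Put
\[
\rho=2\Bigl(\frac{m^2}k+\delta\Bigr),\qquad r=\lceil3m\log n\rceil .
\]
Then $\delta<\rho\le\frac12$. Fix $p\in Q$, and take $N$ and the words $\ell_y$ from Lemma~\ref{lem:loops}. For every $x\in Q$ fix a word $g_x$ with $p\in x\cdot g_x$ and $|g_x|<n$.

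\medskip\noindent
\emph{Step 1: a family of random words.}
Choose states $y_{ij}\in N$, for $1\le i\le k$ and $1\le j\le r$, independently with the distribution $\pi(\cdot)/\pi(N)$. For every sequence $h=(h_1,\dots,h_k)\in Q^k$ define
\[
V(h)=V_1V_2\cdots V_k,\qquad V_i=g_{h_i}\,\ell_{y_{i1}}\ell_{y_{i2}}\cdots\ell_{y_{ir}} .
\]
The same states $y_{ij}$ are used for all $h$. Since $k\le n$, $m\ge2$ and $r\le4m\log n$, we always have
\[
|V(h)|\le kn+kr(4\rho n^2+3n)\le rn^2(8m^2+8\delta n+4)\le36(1+\delta n)m^3n^2\log n .
\]

Let $u_{ij}(h)$ be the suffix of $V(h)$ that follows the $j$th factor $\ell_{y_{ij}}$ of $V_i$, and put
\[
Y_i(h)=\bigcup_{j=1}^r\ y_{ij}\cdot u_{ij}(h).
\]
This set is nonempty. Say that the index $i$ is \emph{bad for $h$} if $Y_i(h)$ is contained in a trap.

\medskip\noindent
\emph{Step 2: few indices are bad, simultaneously for all $h$.}
Let $Z$ be a trap and $u$ an arbitrary word. The set $A=\{y:y\cdot u\subseteq Z\}$ satisfies $A\cdot u\subseteq Z$. By \eqref{eq:defect},
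\[
\pi(A)\le\pi(Z)+\delta\le\frac\rho2\le\frac{\pi(N)}2 .
\]
So for a random $y\in N$ with the distribution above,
\begin{equation}\label{eq:half}
\Pr[\,y\cdot u\subseteq Z\,]\le\tfrac12 .
\end{equation}

Fix $h$, and reveal the variables $y_{ij}$ from the right end of $V(h)$ to the left. At the moment when $y_{ij}$ is revealed, the word $u_{ij}(h)$ is already known. Condition on all the variables in $V_{i+1},\dots,V_k$. Applying \eqref{eq:half} $r$ times, we find that $Y_i(h)\subseteq Z$ with conditional probability at most $2^{-r}$. Summing over the traps, the conditional probability that $i$ is bad for $h$ is at most
\[
n^m2^{-r}\le n^{-2m}.
\]

Whether $i$ is bad for $h$ depends only on the variables in $V_i,\dots,V_k$. It follows that any given $\lceil k/m\rceil$ indices are all bad for $h$ with probability at most $n^{-2m\lceil k/m\rceil}\le n^{-2k}$. There are at most $2^k$ sets of indices and exactly $n^k$ sequences $h$, and
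\[
2^k\,n^k\,n^{-2k}=(2/n)^k<1,
\]
because $n\ge k\ge32$. Hence the $y_{ij}$ can be fixed so that, \emph{for every} $h\in Q^k$, fewer than $k/m$ indices are bad for $h$. We fix them in this way.

\medskip\noindent
\emph{Step 3: the choice of $h$.}
The word $V_1\cdots V_{i-1}$ now depends only on $h_1,\dots,h_{i-1}$. We may therefore choose, from left to right,
\[
h_i\in s_i\cdot V_1\cdots V_{i-1}\qquad(i=1,\dots,k).
\]
Let $V=V(h)$. Along $V$ there is a path from $s_i$ that reaches $h_i$ at the start of $V_i$ and reaches $p$ after $g_{h_i}$. For any $j$, it can return to $p$ after each of the first $j-1$ loop words of $V_i$ and move to $y_{ij}$ under the $j$th one. Thus $Y_i(h)\subseteq s_i\cdot V$, and the nonempty set $D_i=c(Y_i(h))\subseteq S$ satisfies
\[
D_i\subseteq s_i\cdot Vw .
\]
Every set $x\cdot w$ contains some $s_i$. So any set that meets all of $D_1,\dots,D_k$ covers $wVw$.

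\medskip\noindent
\emph{Step 4: a small set meeting all $D_i$.}
If $i$ is not bad, then $D_i$ contains a heavy state or has more than $m$ elements. Indeed, otherwise $c^{-1}(D_i)$ would be a trap containing $Y_i(h)$.

The large sets are handled by the usual sampling argument~\cite{AS}. Select each element of $S$ independently with probability $(\ln m)/m$. Then add one element from every $D_i$ that has more than $m$ elements and was missed. The expected size of the result is at most
\[
\frac{k\ln m}m+k\Bigl(1-\frac{\ln m}m\Bigr)^m\le\frac{k(1+\ln m)}m .
\]
Take an outcome of at most this size. Add all the heavy states, and one element of $D_i$ for each bad $i$. This adds at most $2k/m$ states, and the resulting set meets every $D_i$.
\end{proof}

\subsection{Positive columns and positive products}

\begin{theorem}\label{th:column}
Under assumption \eqref{eq:cases}, some word of length $O\bigl((1+\delta n)\,n^2\,2^{4\sqrt{\log n}}\bigr)$ has a positive column.
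\end{theorem}

\begin{proof}
We first recall how to reduce a cover by one element. Let $S$ cover $w$, and let $x,y\in S$ be distinct. By primitivity there is a word $u$ with $(x\cdot u)\cap(y\cdot u)\ne\emptyset$. A shortest such word has $|u|\le n^2$, since the two paths cannot visit the same ordered pair of states twice. Take a common element of $x\cdot u$ and $y\cdot u$, and one element of $s\cdot u$ for every other $s\in S$. These at most $|S|-1$ states cover $wu$. Hence every word $w$ can be extended by at most $\cov(w)\,n^2$ letters to a word with a positive column.

If $\delta>\frac18$, we apply this to the empty word and get length at most $n^3\le8\,\delta n\cdot n^2$. So assume that $\delta\le\frac18$. We may also assume that $n$ is large. Put
\[
m=\Bigl\lceil2^{\sqrt{(\log n)/3}}\Bigr\rceil,\qquad q=\frac m{3+\ln m}>1,\qquad K=36(1+\delta n)m^3n^2\log n .
\]
Start with the empty word $w_0$. As long as $\cov(w_i)\ge8m^2$, Lemma~\ref{lem:reduce} provides a word $w_{i+1}$ with
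\[
|w_{i+1}|\le2|w_i|+K,\qquad\cov(w_{i+1})\le\cov(w_i)/q .
\]
Since $\log q\ge\sqrt{(\log n)/3}-O(\log\log n)$, the process stops after
\[
L\le\frac{\log n}{\log q}\le\sqrt{3\log n}+O(\log\log n)
\]
rounds. At that point $|w_L|\le(2^L-1)K$ and $\cov(w_L)<8m^2$. A further $8m^2n^2\le K$ letters give a positive column.

Finally, $m^3\le8\cdot2^{\sqrt{3\log n}}$, so the total length is at most
\[
2^LK\le(1+\delta n)\,n^2\,2^{2\sqrt{3\log n}}\,(\log n)^{O(1)} .
\]
This implies the stated bound, because $2\sqrt3<4$.
\end{proof}

We pass from columns to positive products as in~\cite{BJO,GGJ}.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:rank}]
For Theorem~\ref{th:main} let $\pi$ be a vector witnessing that $\M$ is balanced, so that $\delta=0$. For Theorem~\ref{th:rank} let $\pi$ be uniform, so that $\delta n\le d$. Both statements follow from Lemma~\ref{lem:defect}. The set $\M^T$ is also a primitive $\NZ$ set, and $\pi$ has the same defect for it.

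Apply Theorem~\ref{th:column} to $\M$ and to $\M^T$. We obtain a word $u$ over $\M$ with a positive column $x$, and a word $v$ over $\M$ with a positive row $y$. Choose a word $g$ with $|g|<n$ and $y\in x\cdot g$. For all states $i$ and $j$,
\[
(ugv)[i,j]\ge u[i,x]\,g[x,y]\,v[y,j]>0,
\]
and $ugv$ has the required length.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
The common stationary vector $\pi$ is fixed by a positive matrix, so all its entries are positive. The equalities $\pi P_i=\pi$ then exclude zero columns. Thus the matrices form a primitive balanced $\NZ$ set, and Theorem~\ref{th:main} applies.
\end{proof}

The bound carries over to the automata attached to matrix sets in~\cite{GGJ}. Let $\mathscr A(\M)$ be the automaton on $Q$ whose letters are all maps $\varphi\colon Q\to Q$ for which some $M\in\M$ satisfies $\varphi(x)\in x\cdot M$ for every $x$.

\begin{corollary}
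If $\M$ is a primitive balanced $\NZ$ set, then the reset threshold of $\mathscr A(\M)$ is $O(n^2\,2^{4\sqrt{\log n}})$.
\end{corollary}

\begin{proof}
Let $M_1\cdots M_t$ be a word from Theorem~\ref{th:column}, with positive column $z$. Put $X_i=\{x:z\in x\cdot M_{i+1}\cdots M_t\}$, so that $X_0=Q$ and $X_t=\{z\}$. For each $i$ and $x$ choose $\varphi_i(x)\in x\cdot M_i$, taking $\varphi_i(x)\in X_i$ whenever $x\in X_{i-1}$. The word $\varphi_1\cdots\varphi_t$ sends every state to $z$.
\end{proof}

\section{Conclusion}

Up to a factor $n^{o(1)}$, Wielandt's quadratic bound holds for every family of Markov chains with a common stationary distribution, however uneven that distribution is. The extra factor comes from using $w$ twice in each round of Lemma~\ref{lem:reduce}. We do not know whether it can be removed.

The common stationary vector enters only through the inequality $\pi(Y\cdot u)\ge\pi(Y)$. It makes neighborhoods grow in Lemma~\ref{lem:growth}, and in \eqref{eq:half} it prevents later letters from collapsing the random branches. For a general $\NZ$ set such collapses can occur, and the quadratic bound remains open. A family with exponents at least $n^{2+\varepsilon}$ would refute the \v{C}ern\'y conjecture. By our results, its large members would have to be unbalanced and to have products of corank at least $n^{\varepsilon-o(1)}$.

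\end{document}
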